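# Sharp concentration for smooth norms of infinitely divisible vectors with independent components

Claude

*Autonomous unpublished manuscript*

For an infinitely divisible vector with i.i.d. coordinates, we show that the Laplace transform of the centered $\ell^p$-norm, $2\le p<\infty$, is at most a constant times its value in dimension one, on the whole positive half-line. A two-sided bound of the same precision holds for every affine image of the vector in a normed space with modulus of smoothness of power type. It fails for general norms.

*Keywords:* concentration; infinitely divisible laws; uniformly smooth norms

## 1. Introduction

This paper determines, up to a constant factor, the best dimension-free exponential moment bound for smooth norms of infinitely divisible (ID) vectors with i.i.d. coordinates. Throughout, $X=(X_1,\dots,X_d)$ has i.i.d. coordinates, and $X_1$ is ID with Gaussian variance $s^2\ge0$ and Lévy measure $\nu\not\equiv0$. We assume that
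$$M=\sup\{t\ge 0:\mathbb Ee^{t|X_1|}<\infty\}\in(0,\infty].$$
With $\xi=X-\mathbb EX$ and $\psi(z)=e^z-1-z$, we write
$$\Lambda(t)=\log\mathbb Ee^{t\xi_1}=\frac{s^2t^2}2+\int\psi(tu)\,\nu(du),\qquad \bar\Lambda(t)=\max(\Lambda(t),\Lambda(-t)).$$

Talagrand [14] showed that Lipschitz functions of i.i.d. exponential variables have dimension-free tails of the form $\exp(-c\min(x^2,x))$. Bobkov and Ledoux [3] extended this to laws satisfying a Poincaré inequality, a condition which is also necessary [6]. For convex functions, the corresponding condition is that the tails of the law have no long gaps [2, 7]. Without it, logarithmic factors in $d$ appear [9].

Houdré, Marchal and Reynaud-Bouret [8] found that $\ell^p$-norms of ID vectors need no such regularity. For $s=0$, $2\le p<\infty$ and $X_1$ symmetric or non-negative, their Theorem 2 is the tail form of the bound
$$\log\mathbb Ee^{t(\|X\|_p-\mathbb E\|X\|_p)}\le\int_0^th_p(v)\,dv,\qquad h_p(v)\asymp\int(1+|u|)^{2p-2}|u|(e^{v|u|}-1)\,\nu(du).\tag{1.1}$$
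Their Theorem 5 treats other laws, through modified moments which may make the bound void. Later dimension-free results without regularity concern Euclidean norms of linear images, with an unspecified constant in the exponent [5, 13], or $\ell^p$-norms of variables with tails $e^{-cx^p}$ [17]. The recent optimal sub-gamma bounds of [4] concern linear functionals.

Our first result says that, up to a constant factor, the worst dimension is $d=1$.

**Theorem 1.** *Let $2\le p<\infty$. There is a constant $C$, depending only on $p$ and on the law of $X_1$, such that for all $d\ge1$ and all $t\ge0$,*
$$\mathbb Ee^{t(\|X\|_p-\mathbb E\|X\|_p)}\le C\,\mathbb Ee^{t(|X_1|-\mathbb E|X_1|)}.$$

No symmetry or positivity is assumed, and nothing is lost in the exponent. For the gamma law with shape $a$, (1.1) gives an upper tail of order $\exp(-x+cx^{1-1/(2p-1)})$, while Theorem 1 gives $C(1+x/a)^ae^{-x}$. For a Poisson law, Theorem 1 gives a constant times the one-dimensional Bennett bound, which (1.1) misses by a factor exponential in $x$.

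The phenomenon is not tied to the additive structure of $\ell^p$. For $1<r\le2$ and $K\ge1$, call a real normed space $E$ *$(r,K)$-smooth* if
$$\tfrac12\big(\|y+z\|^r+\|y-z\|^r\big)\le\|y\|^r+K^r\|z\|^r,\qquad y,z\in E.$$
This is the usual quantitative form of a modulus of smoothness of power type $r$. The spaces $L^p$ and the Schatten classes $S_p$ are $(p,1)$-smooth for $1<p\le2$, and $(2,\sqrt{p-1})$-smooth for $2\le p<\infty$; see [1].

**Theorem 2.** *Let $E$ be $(r,K)$-smooth, let $A:\mathbb R^d\to E$ be a non-zero linear map and let $b\in E$. Put $Z=\|AX+b\|$ and $\sigma=\sup_{\|x\|_2\le1}\|Ax\|$. Then, for all $t\ge0$,*
$$\mathbb Ee^{t|Z-\mathbb EZ|}\le Ce^{\bar\Lambda(\sigma t)}\le C\,\mathbb Ee^{\sigma t|X_1-\mathbb EX_1|},$$
*where $C$ depends only on $r$, $K$ and the law of $X_1-\mathbb EX_1$.*

This is again optimal up to the value of $C$, as $Z=|X_1+b|$ shows when $b\to\infty$. Infinite divisibility cannot be dropped from either theorem. Indeed, if $X_1$ is uniform on $\{0,1\}$, then $\|X\|_2-\mathbb E\|X\|_2$ has a non-degenerate Gaussian limit, while the right-hand sides are at most $Ce^{t/2}$.

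We also obtain Talagrand's inequality with both of its Lipschitz constants. This describes the Gaussian regime.

**Theorem 3.** *In the setting of Theorem 2, let $\beta=\max_k\|Ae_k\|$. Then, for all $x\ge0$,*
$$\mathbb P(|Z-\mathbb EZ|\ge x)\le2\exp\Big(-c\min\Big(\frac{x^2}{\sigma^2},\frac x\beta\Big)\Big),$$
*where $c>0$ depends only on $r$, $K$ and the law of $X_1-\mathbb EX_1$. If $\nu$ has bounded support, the minimum can be replaced by $(x/\beta)\log(1+\beta x/\sigma^2)$.*

For i.i.d. coordinates, this removes the dimension-dependent shifts, such as $\varepsilon\mathbb E\|X\|_p$, from the projection and lower tail bounds in Corollaries 3–5 of [8]. Unlike those of [8], our constants are not computed explicitly. The case $E=L^1$ with general $A$ is not covered.

It was asked in [8] what part convexity plays for more general functions. Our last result shows that convexity is not enough, even for norms arbitrarily close to the Euclidean one. It also shows that Theorem 1 cannot be turned into a comparison of tails. The obstruction is the known one of gaps in the tail (see [2, 9]), realized here by an ID law.

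**Theorem 4.** *There is a compound Poisson law on $\mathbb R_+$, with $M=\infty$, for which the following hold.*

*(i) No centering makes $\|X\|_\infty$ tight as $d\to\infty$. The same is true of $\|X\|_2+\theta\|X\|_\infty$, for every $\theta>0$.*

*(ii) For all $2\le p<\infty$ and $\theta>0$,*
$$\sup_{d\ge1,\ x>0}\frac{\mathbb P(\|X\|_p-\mathbb E\|X\|_p\ge x)}{\mathbb P(|X_1|\ge\theta x)}=\infty.$$

The proofs rest on one observation. Rare jumps make up a small part of the norm, so they barely move its gradient, and Bessel's inequality turns this into a bound on second differences. Section 2 develops this and proves Theorem 3. In Section 3, we cut the dual ball according to whether one coordinate dominates, and prove Theorem 1. Theorems 2 and 4 are proved in Sections 4 and 5.

## 2. The martingale bound and its first applications

### 2.1. Conventions and preliminary estimates

We work in the setting of Theorem 2. Unless stated otherwise, $c,C>0$ depend only on $r$, $K$ and the law of $\xi_1$. We may take $E$ finite-dimensional and absorb $A\mathbb EX$ into $b$. After rescaling, we may also assume that $\sigma=1$ and $\nu(|u|\ge1)>0$. Put
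$$a_k=Ae_k,\qquad f(x)=\|Ax+b\|,\qquad m=\mathbb E\|A\xi\|.$$
Under $\mathbb E$ or $\mathbb P$, a function written without argument is evaluated at $\xi$. By Jensen's inequality and the triangle inequality,
$$\max(\|b\|,m/2)\le\mathbb Ef\le\|b\|+m.\tag{2.1}$$

Let $B^*$ be the dual unit ball and let $r'=r/(r-1)$. Since $\sigma=1$, we have $\sum_k\phi(a_k)^2\le\|\phi\|_*^2$ for $\phi\in E^*$. We use three known facts.

* The dual norm is uniformly convex [1]:
$$\Big\|\frac{\phi+\phi'}2\Big\|_*^{r'}+\Big\|\frac{\phi-\phi'}{2K}\Big\|_*^{r'}\le\frac{\|\phi\|_*^{r'}+\|\phi'\|_*^{r'}}2.\tag{2.2}$$
* There is an integer $q=q(r,K)\ge2$ such that, for $z_i\in E$ and independent random signs $\varepsilon_i$,
$$\Big(\sum\|z_i\|^q\Big)^{1/q}\le C\,\mathbb E\Big\|\sum\varepsilon_iz_i\Big\|.\tag{2.3}$$
Indeed, an $(r,K)$-smooth space has type $r>1$, and hence finite cotype [11]. The exponent and the constant are uniform over the class, because it is closed under $\ell^r$-sums.
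* If $\zeta$ has independent coordinates bounded by $1$ and $\sigma\le1$, then $\mathbb P(|\,\|A\zeta\|-\mathbb E\|A\zeta\|\,|\ge x)\le Ce^{-cx^2}$, with universal constants [15, Theorem 13.2].

Define the finite measure $w(du)=(u^2+u^{2q})\nu(du)$ and
$$\Theta(v)=\int e^{v|u|}\,w(du),\qquad v\ge0.$$
This function is finite on $[0,M)$ and satisfies $\Theta(v)\ge ce^v$. Since $\psi(z)\le z^2e^{|z|}/2$, we also have $\Lambda(z)\le Cz^2\Theta(|z|)$.

**Lemma 1.** *Let $0<\theta<1$ and $N,\epsilon>0$. Then, for all $t\ge0$,*
$$(1+t)^N\Theta(\theta t)\le\epsilon\bar\Lambda(t)+C_{\theta,N,\epsilon}.$$

**Proof.** If $M<\infty$, the left-hand side is bounded on $[0,M]$, and $\bar\Lambda=\infty$ beyond $M$. Let $M=\infty$ and $t\ge1$. Then
$$\bar\Lambda(t)\ge\frac12\int_{|u|\ge1}\psi(t|u|)\,\nu(du)\ge c\int_{|u|\ge1}e^{t|u|}\,\nu(du)\ge ce^t.$$
For $|u|\ge1$, we have $u^{2q}e^{\theta t|u|}\le C_\theta e^{-(1-\theta)t/2}e^{t|u|}$. The region $|u|<1$ contributes at most $Ce^{\theta t}$ to $\Theta(\theta t)$. Thus $\Theta(\theta t)\le C_\theta e^{-(1-\theta)t/2}\bar\Lambda(t)$, which gives the claim for large $t$. On bounded intervals it is clear. $\square$

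Let $(\xi(\tau))_{0\le\tau\le1}$ be the Lévy process with $\xi(1)=\xi$. For a Borel set $B\subset\mathbb R$, let $\xi^B(\tau)$ be the vector whose $k$th coordinate is the compensated sum of the jumps of $\xi_k(\cdot)$, up to time $\tau$, with size in $B$.

**Lemma 2.** *For any $A$ with $\sigma\le1$,*
$$\sum_k\|a_k\|^q\le Cm^q,\qquad\mathbb E\|A\xi^B(\tau)\|\le C(\tau w(B))^{1/(2q)}m.\tag{2.4}$$
*Moreover, there is $c_0>0$, not depending on $A$, such that*
$$\sup_{z\in E}\mathbb P(\|A\xi+z\|\le c_0m)\le Ce^{-cm^2}.\tag{2.5}$$

**Proof.** We first recall the argument of Maurey and Pisier [11] showing that, if $Y$ has centered i.i.d. coordinates, then
$$\tfrac12\mathbb E|Y_1|\;\mathbb E\|A\varepsilon\|\le\mathbb E\|AY\|\le C(\mathbb EY_1^{2q})^{1/(2q)}\,\mathbb E\|A\varepsilon\|.\tag{2.6}$$
The left inequality follows from symmetrization and Jensen's inequality. For the right one, give the indices independent uniform labels in $\{1,\dots,n\}$. Let $S_i$ be the sum of the $\varepsilon_ka_k$ with label $i$. By (2.3),
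$$n^{1/q}\,\mathbb E\|S_1\|\le\mathbb E\Big(\sum_i\|S_i\|^q\Big)^{1/q}\le C\,\mathbb E\|A\varepsilon\|.$$
If each term $\varepsilon_ka_k$ is kept independently with probability $\pi$, the expected norm of the sum is non-decreasing in $\pi$. It is therefore at most $C\pi^{1/q}\mathbb E\|A\varepsilon\|$. Symmetrizing and writing $|Y_k|=\int_0^\infty\mathbf 1_{|Y_k|>y}\,dy$, we get
$$\mathbb E\|AY\|\le C\,\mathbb E\|A\varepsilon\|\int_0^\infty\mathbb P(|Y_1|>y)^{1/q}\,dy.$$
Markov's inequality now gives (2.6).

In particular, $m\asymp\mathbb E\|A\varepsilon\|$, and the first part of (2.4) follows from (2.3). The moment of order $2q$ of $\xi_1^B(\tau)$ is a polynomial without constant term in the cumulants $\tau\int_Bu^i\,\nu(du)$, $2\le i\le2q$. It is thus at most $C\tau w(B)$, and (2.6) gives the second part.

For (2.5), choose $R$ such that the law of $\xi_1$ conditioned on $[-R,R]$ is non-degenerate. Let $\xi'$ be a conditionally independent copy of $\xi$ given $(\xi_k\mathbf 1_{|\xi_k|>R})_k$. Then $\zeta=\xi-\xi'$ has i.i.d. symmetric non-degenerate coordinates, bounded by $2R$. By (2.6), $\mathbb E\|A\zeta\|\ge4c_0m$ for a suitable $c_0$. Conditional independence and the Cauchy–Schwarz inequality give
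$$\mathbb P(\|A\xi+z\|\le c_0m)^2\le\mathbb P(\|A\zeta\|\le2c_0m).$$
The third fact above bounds the right-hand side by $Ce^{-cm^2}$. $\square$

### 2.2. The martingale bound

We regularize $f$ by a penalty on the dual side, a standard device of convex analysis (see, e.g., [12]). Fix a constant $\rho_0$ with $r'/\rho_0\le\min(1/4,c_0/2)$. Let $\rho\ge\rho_0$ and $\mu=m/\rho$. Constants will not depend on $\rho$. For a non-empty closed convex set $F\subset B^*$, put
$$g_F(x)=\max_{\phi\in F}\big\{\phi(Ax+b)+\mu(1-\|\phi\|_*^{r'})\big\},\qquad g=g_{B^*}.$$
Then $g=\max_{0\le y\le1}\{yf+\mu(1-y^{r'})\}$, so that
$$f\le g\le f+\mu,\qquad g=f\ \text{ on }\{f\ge r'\mu\},\qquad g\le r'\mu\ \text{ on }\{f<r'\mu\}.\tag{2.7}$$
By (2.5),
$$0\le\mathbb Eg-\mathbb Ef\le C\mu e^{-cm^2}\le C/\rho.\tag{2.8}$$

Denote by $J_x(\phi)$ the quantity maximized in $g_F(x)$, and let $\phi_x$ be a maximizer. For $\phi\in F$, comparing $\phi_x$ with $(\phi_x+\phi)/2$ and using (2.2) gives
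$$J_x(\phi_x)-J_x(\phi)\ge c\mu\|\phi_x-\phi\|_*^{r'}.$$
Hence $\phi_x$ is unique and the convex function $g_F$ is differentiable. Adding this inequality for $(x,\phi_y)$ and for $(y,\phi_x)$, we obtain
$$\nabla g_F(x)=(\phi_x(a_k))_k,\qquad\phi_x\in F,\qquad\|\phi_x-\phi_y\|_*\le C\Big(\frac{\|A(x-y)\|}\mu\Big)^{r-1}.\tag{2.9}$$

Let $G$ be the convolution of $g_F$ with a smooth compactly supported probability density. It is convex, has bounded derivatives of every positive order, and still satisfies (2.9), with averaged functionals $\phi_x\in F$. None of our bounds will depend on the density, so they pass to $g_F$ by uniform convergence.

Put $G_\tau(x)=\mathbb EG(x+\xi(\tau))$. For $0<\tau\le1$ and $x\in\mathbb R^d$, both omitted from the notation, define
$$l_k=\partial_kG_\tau(x),\qquad D_k(u)=G_\tau(x+ue_k)-G_\tau(x),\qquad\delta_k(u)=|\partial_kG_\tau(x+ue_k)-l_k|,$$
$$H_k(t)=\frac{s^2t^2l_k^2}2+\int\psi(tD_k(u))\,\nu(du).$$
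As $F$ is convex, $l=(\phi(a_k))_k$ for some $\phi\in F$, and so $\|l\|_2\le1$. Likewise, $D_k(u)\in\{u\phi(a_k):\phi\in F\}$. The convexity of $G_\tau$ gives
$$0\le D_k(u)-ul_k\le|u|\delta_k(u).\tag{2.10}$$

The next statement is the standard exponential martingale bound. See [16] for martingale methods of this kind on Poisson space.

**Proposition 1.** *Let $t\in\mathbb R$, and let $h$ be integrable on $(0,1]$. If $\sum_kH_k(t)\le h(\tau)$ for all $\tau$ and $x$, then*
$$\log\mathbb Ee^{t(G-\mathbb EG)}\le\int_0^1h(\tau)\,d\tau.$$

**Proof.** The martingale $N_\tau=G_{1-\tau}(\xi(\tau))$ runs from $\mathbb EG$ to $G(\xi)$. By Itô's formula,
$$\exp\Big(t(N_\tau-N_0)-\int_0^\tau\sum_kH_k(t)\,d\tau'\Big),$$
with $H_k(t)$ evaluated at $(1-\tau',\xi(\tau'-))$, is a positive local martingale. Its expectation at time $1$ is therefore at most $1$. $\square$

We come to the main estimate. Set
$$t_0=\min(1,M/2),\qquad\kappa=\frac{r-1}{4q}.$$

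**Proposition 2.** *For $I\subset\{1,\dots,d\}$, let $V_I=\sum_{k\in I}\operatorname{Var}\,\partial_kG(x+\xi(\tau))$, so that $V_I\le1$. Then, for $t_0/4\le v<M$,*
$$\sum_{k\in I}\int u^2e^{\kappa v|u|/2}\delta_k(u)^2\,\nu(du)\le C\rho\sqrt{V_I}\;\tau^{\kappa-1}\,\Theta(v).$$

**Proof.** Fix $k$ and a Borel set $B$. Let $\chi$ be a bounded function vanishing outside $B$ and near $0$. Let $T$ be the compensated sum of $\chi$ over the jumps of $\xi_k(\cdot)$ up to time $\tau$. Then $\mathbb ET=0$ and $\mathbb ET^2=\tau\int\chi^2d\nu$. The Mecke formula [10, Theorem 4.1] gives
$$\mathbb E[T\,\partial_kG(x+\xi(\tau))]=\tau\int\chi(u)\big(\partial_kG_\tau(x+ue_k)-l_k\big)\,\nu(du).$$
On the left, we may subtract from $\partial_kG$ any bounded variable $W_k$ independent of the jumps with size in $B$. Applying the Cauchy–Schwarz inequality and optimizing over $\chi$, we get
$$\tau\sum_{k\in I}\int_B\delta_k^2\,d\nu\le\sum_{k\in I}\mathbb E\big(\partial_kG(x+\xi(\tau))-W_k\big)^2.$$

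With $W_k=l_k$, the right-hand side is $V_I$. Now take $W_k=\partial_kG(x+\xi(\tau)-\xi^B(\tau))$. By $\|\nabla G\|_2\le1$, (2.9), Jensen's inequality and (2.4), the right-hand side is at most
$$C\,\mathbb E\big(\|A\xi^B(\tau)\|/\mu\big)^{r-1}\le C\rho\,(\tau w(B))^{2\kappa}.$$
The geometric mean of the two bounds yields
$$\sum_{k\in I}\int_B\delta_k^2\,d\nu\le C\rho\sqrt{V_I}\,\tau^{\kappa-1}w(B)^\kappa.$$

We apply this to $B_j=\{j\le|u|<j+1\}$, for which $w(B_j)\le e^{-vj}\Theta(v)$. It remains to note that
$$\sum_{j\ge0}(j+1)^2e^{\kappa v(j+1)/2}w(B_j)^\kappa\le Ce^{\kappa v/2}\Theta(v)^\kappa\le C\Theta(v),$$
because $v\ge t_0/4$, $\Theta(v)\ge ce^v$ and $3\kappa/2\le1$. $\square$

### 2.3. First applications

**Corollary 1.** *Let $0<\lambda\le1$. Assume that $\|a_k\|\le2\lambda$ and $|\phi(a_k)|\le\lambda$ for all $k$ and all $\phi\in F$. Then, for $\lambda|t|<M$,*
$$\log\mathbb Ee^{t(g_F-\mathbb Eg_F)}\le C\rho^qt^2\,\Theta(\lambda|t|).$$

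**Proof.** The Gaussian terms in $\sum_kH_k(t)$ add up to at most $s^2t^2/2$. For the jump terms, we use $\psi(z)\le z^2e^{|z|}/2$ and
$$|D_k(u)|\le|u|\min\big(\lambda,|l_k|+\delta_k(u)\big).$$
There are three kinds of pairs $(k,u)$.

* If $\delta_k(u)\le|l_k|$, then $\psi(tD_k(u))\le2t^2u^2l_k^2e^{\lambda|tu|}$. These pairs contribute at most $2t^2\Theta(\lambda|t|)$.
* If $|l_k|<\delta_k(u)\le\kappa\lambda/4$, then $\psi(tD_k(u))\le2t^2u^2\delta_k(u)^2e^{\kappa\lambda|tu|/2}$. By Proposition 2 with $v=\max(t_0/4,\lambda|t|)$, these pairs contribute at most $C\rho t^2\tau^{\kappa-1}\Theta(\lambda|t|)$.
* Suppose that $\delta_k(u)>\kappa\lambda/4$. By (2.9), $\delta_k(u)\le C\lambda(|u|\|a_k\|/\mu)^{r-1}$, so $\|a_k\|\ge c\mu/|u|$. For a given $u$, (2.4) shows that there are at most $C\rho^q|u|^q$ such indices. Each has $\psi(tD_k(u))\le t^2u^2e^{\lambda|tu|}$. Since $|u|^{q+2}\le u^2+u^{2q}$, these pairs contribute at most $C\rho^qt^2\Theta(\lambda|t|)$.

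As $\tau^{\kappa-1}$ is integrable, Proposition 1 gives the result. $\square$

**Proof of Theorem 3.** Apply Corollary 1 with $F=B^*$, $\rho=\rho_0$ and $\lambda=\beta$. We get $\log\mathbb Ee^{t(g-\mathbb Eg)}\le Ct^2$ for $\beta|t|\le t_0$. Chernoff's method then gives the first inequality, with $g$ in place of $Z$.

If $\nu$ is supported in $[-R,R]$, the corollary gives the bound $Ct^2e^{R\beta|t|}$ for all $t$. Take $|t|=(c/\beta)\log(1+\beta x)$ with $c$ small. Since $\sqrt{1+y}\,\log(1+y)\le y$ for $y\ge0$, this bound is at most $|t|x/2$. The second inequality follows for $g$.

To return to $f$, note that $f-\mathbb Ef\le g-\mathbb Eg+C$ by (2.7) and (2.8). On $\{f\ge r'\mu\}$, we have $\mathbb Ef-f\le\mathbb Eg-g$. On the complement, $g\le m/4\le\mathbb Ef/2$, so $\mathbb Ef-f\le2(\mathbb Eg-g)$. Hence
$$|f-\mathbb Ef|\le2|g-\mathbb Eg|+C.$$
This proves the theorem for $x\ge2C$. For smaller $x$, both bounds exceed $1$ once $c$ is small enough. $\square$

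## 3. Proof of Theorem 1

We begin with a decomposition valid in the setting of Theorem 2. Fix $t\ge t_0$ with $\bar\Lambda(t)<\infty$, and put
$$\rho=\rho_0(1+t^2),\qquad L=1+\bar\Lambda(t),\qquad\Lambda_\pm=\max\big(\Lambda(\pm t),\bar\Lambda(t)/2\big).$$
By (2.8), for every $F$,
$$t\,\mathbb Eg_F\le t\,\mathbb Eg\le t\,\mathbb Ef+C.\tag{3.1}$$
Fix also $0<\eta\le\kappa^2/128$. We call *caps* the non-empty sets among
$$F_k^\pm=\{\phi\in B^*:\pm\phi(a_k)\ge1-\eta\}.$$
Constants may now depend on $\eta$. Both $\eta$ and $\rho_0$ will be chosen in terms of $r$, $K$ and the law only.

**Proposition 3.** *With the sum running over the caps,*
$$\mathbb Ee^{t(f-\mathbb Ef)}\le Ce^{\bar\Lambda(t)/2}+C\sum_{k,\pm}\exp\big(\Lambda_\pm+t(\mathbb Eg_{F_k^\pm}-\mathbb Ef)\big).$$

**Proof.** The ball $B^*$ is covered by the caps and by
$$F_0=\{\phi\in B^*:\max_k|\phi(a_k)|\le1-\eta\}.$$
Therefore $e^{tf}\le e^{tg}\le e^{tg_{F_0}}+\sum e^{tg_{F_k^\pm}}$. Corollary 1 with $\lambda=1-\eta$, followed by Lemma 1, gives
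$$\log\mathbb Ee^{t(g_{F_0}-\mathbb Eg_{F_0})}\le\bar\Lambda(t)/2+C.$$
Together with (3.1), this accounts for the first term.

Consider now a cap $F_k^+$; the other sign is handled in the same way. Let $\eta_j=2^{-j}\eta$, and let $n\ge0$ be the least integer with $\eta_nL\le1$. The cap is the union of the convex slices
$$S_j=\{\phi\in B^*:\eta_j/2\le1-\phi(a_k)\le\eta_j\},\qquad0\le j<n,$$
and $S_n=\{\phi\in B^*:1-\phi(a_k)\le\eta_n\}$. We apply Proposition 1 to each non-empty slice $F=S_j$.

For $j<n$, both $l_k$ and $D_k(u)/u$ lie in $[0,1-\eta_j/2]$. The convexity of $\psi$ then gives $H_k(t)\le(1-\eta_j/2)\Lambda(t)$. For $j=n$, it gives $H_k(t)\le\Lambda(t)$. In both cases,
$$H_k(t)\le\Lambda_+-\eta_jL/4+1.$$

Let $I=\{i:i\ne k\}$. On $S_j$, we have $\sum_{i\in I}\phi(a_i)^2\le2\eta_j$. Hence $V_I\le2\eta_j$, $\sum_{i\in I}l_i^2\le2\eta_j$, and $|D_i(u)|\le\kappa|u|/8$ for $i\in I$. By (2.10),
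$$\psi(tD_i(u))\le t^2u^2\big(l_i^2+\delta_i(u)^2\big)e^{\kappa t|u|/8}.$$
Proposition 2 with $v=t/4$ now yields
$$\sum_{i\in I}H_i(t)\le C\sqrt{\eta_j}\;\tau^{\kappa-1}t^2\rho\,\Theta(t/4)\le C\tau^{\kappa-1}\sqrt{\eta_jL}.$$
The last step uses $\Theta(t/4)^2\le\Theta(0)\Theta(t/2)$ and Lemma 1. Consequently,
$$\log\mathbb Ee^{t(g_{S_j}-\mathbb Eg_{S_j})}\le\Lambda_+-\eta_jL/4+1+C\sqrt{\eta_jL}\le\Lambda_+-\eta_jL/8+C.$$

Finally, $\mathbb Eg_{S_j}\le\mathbb Eg_{F_k^+}$. Moreover, $\sum_{j\le n}e^{-\eta_jL/8}\le C$, since $\eta_jL>2^{n-1-j}$ for $j<n$. Summing over the slices completes the proof. $\square$

Every element of a cap $F$ has norm at least $1-\eta$. By (2.2), $F$ therefore has diameter at most $\omega=2K(r'\eta)^{1/r'}$. Fixing $\phi_1\in F$, we have $\phi(A\xi)\le\phi_1(A\xi)+\omega\|A\xi\|$ on $F$, and $\phi_1(A\xi)$ is centered. With (2.1), this gives
$$\mathbb Eg_F\le\max_{\phi\in F}\phi(b)+\omega m+\mu\le\max_{\phi\in F}\phi(b)+\gamma\,\mathbb Ef,\qquad\gamma=2\omega+2/\rho_0.\tag{3.2}$$
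We can make $\gamma$ as small as we wish by the choice of $\eta$ and $\rho_0$.

**Proof of Theorem 1.** Here $E=\ell^p_d$, $A$ is the identity and $b=\mathbb EX$. Constants may also depend on $\mathbb EX_1$. We may assume that $d\ge2$ and $\bar\Lambda(t)<\infty$. Write $\alpha=\mathbb E|X_1|>0$, and suppose first that $t\ge t_0$.

The cap $F_k^\pm$ contains the functional $x\mapsto\pm x_k$. On this cap, we thus have
$$\phi(b)\le\pm\mathbb EX_1+\omega\|b\|\le\pm\mathbb EX_1+\gamma\,\mathbb Ef.$$
Choose $\gamma$ so that $1-2\gamma\ge2^{-1/(2p)}$. Jensen's inequality gives $\mathbb Ef\ge d^{1/p}\alpha$, so (3.2) implies
$$\mathbb Eg_{F_k^\pm}-\mathbb Ef\le\pm\mathbb EX_1-d^{1/(2p)}\alpha.$$

Let $\Gamma=\log\mathbb Ee^{t|X_1|}$. Then $\Gamma\ge\Lambda(\pm t)\pm t\,\mathbb EX_1$, and in particular $\Gamma\ge\bar\Lambda(t)-t\alpha$. By Lemma 1, $2t\alpha\le\bar\Lambda(t)/2+C$. It follows that
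$$\bar\Lambda(t)/2\le\Gamma-t\alpha+C,\qquad\Lambda_\pm\pm t\,\mathbb EX_1\le\Gamma+C.$$
Proposition 3 now gives
$$\mathbb Ee^{t(f-\mathbb Ef)}\le Ce^{\Gamma-t\alpha}\Big(1+2d\,e^{-t_0\alpha(d^{1/(2p)}-1)}\Big)\le Ce^{\Gamma-t\alpha},$$
as required.

For $t\le t_0$, the left-hand side is at most $1+\mathbb Ee^{t_0(f-\mathbb Ef)}\le C$, while $\Gamma\ge t\alpha$. $\square$

## 4. Proof of Theorem 2

We keep the notation of Section 3. Since $\mathbb Ee^{t|f-\mathbb Ef|}$ is non-decreasing in $t$ and $\bar\Lambda(t_0)<\infty$, it is enough to consider $t\ge t_0$ with $\bar\Lambda(t)<\infty$. We prove three bounds in turn.

**Step 1:** $\mathbb Ee^{t(f-\mathbb Ef)}\le Ce^{\bar\Lambda(t)}$.

**Step 2:** $\mathbb Ee^{t(\mathbb Eg-g)}\le Ce^{\bar\Lambda(t)}$.

**Step 3:** $\mathbb Ee^{t(\mathbb Ef-f)}\le Ce^{\bar\Lambda(t)}$.

The theorem is the sum of the first and the third.

**Proof of Step 1.** Let $\phi\in F_k^\pm$, and let $\phi'$ belong to a different cap. Then
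$$\|\phi-\phi'\|_*\ge|(\phi-\phi')(a_k)|\ge1-\eta-\sqrt{2\eta}\ge1/2.$$
By (2.2), $\|(\phi+\phi')/2\|_*\le1-c_1$, where $0<c_1<1$ depends only on $r$ and $K$. Hence every cap $F$, with at most one exception, satisfies $\max_{\phi\in F}\phi(b)\le(1-c_1)\|b\|$.

Choose $\gamma\le c_1/2$. For the non-exceptional caps, (3.2) and (2.1) give
$$\mathbb Eg_F-\mathbb Ef\le-c_1\mathbb Ef/2\le-c_1m/4.$$
For the exceptional cap we use (3.1). If $F_k^\pm$ is non-empty, then $\|a_k\|\ge1/2$, so there are at most $Cm^q$ caps by (2.4). Proposition 3 then gives
$$\mathbb Ee^{t(f-\mathbb Ef)}\le Ce^{\bar\Lambda(t)}\big(1+m^qe^{-c_1t_0m/4}\big)\le Ce^{\bar\Lambda(t)}.$$

**Proof of Step 2.** Let $l\in\mathbb R^d$ satisfy $\|l\|_2\le1$, and put $\Delta=1-\|l\|_\infty$. We claim that
$$\sum_k\Lambda(-tl_k)\le\bar\Lambda(t)-\Delta L/2+C.\tag{4.1}$$
By convexity, a coordinate of largest modulus contributes at most $(1-\Delta)\bar\Lambda(t)$. The other coordinates have modulus at most $1/\sqrt2$, and their squares add up to at most $2\Delta$. By Lemma 1, they contribute at most
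$$C\Delta t^2\Theta(t/\sqrt2)\le\Delta\bar\Lambda(t)/2+C.$$
This proves (4.1).

Now take $F=B^*$ in Section 2.2, and let $l=\nabla G_\tau(x)$. The derivative of $z\mapsto\psi(-z)$ is $1-e^{-z}\le z$. So (2.10) gives
$$\psi(-tD_k(u))\le\psi(-tul_k)+t^2u^2\big(|l_k|\delta_k(u)+\delta_k(u)^2/2\big).$$
Set $S=\sum_k\int u^2\delta_k(u)^2\,\nu(du)$. By the Cauchy–Schwarz inequality,
$$\sum_kH_k(-t)\le\sum_k\Lambda(-tl_k)+Ct^2(\sqrt S+S).$$

We have $V_{\{1,\dots,d\}}\le1-\|l\|_2^2\le2\Delta$. Proposition 2 with $v=t_0/4$ therefore gives $S\le C\rho\sqrt\Delta\,\tau^{\kappa-1}$. Also, $\Delta^{1/4}\le\Delta^{\kappa/2}$, and $t^2\rho\le CL^{\kappa/2}$ by Lemma 1. Using Young's inequality, we get
$$Ct^2(\sqrt S+S)\le C\tau^{\kappa-1}(\Delta L)^{\kappa/2}\le\Delta L/2+C\tau^{-(1-\kappa)/(1-\kappa/2)}.$$
Combined with (4.1), this yields
$$\sum_kH_k(-t)\le\bar\Lambda(t)+C\tau^{-(1-\kappa)/(1-\kappa/2)}$$
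for all $\tau$ and $x$. The last term is integrable, and Proposition 1 applies.

**Proof of Step 3.** Let $C_0$ be a large constant, chosen below. If $m\le C_0t$, then $t\mu\le C_0/\rho_0$. Since $\mathbb Ef-f\le\mathbb Eg-g+\mu$, Step 2 suffices.

Suppose that $m>C_0t$, and let $\Omega_0=\{f(\xi)<r'\mu\}$. By (2.7),
$$\mathbb Ee^{t(\mathbb Ef-f)}\le\mathbb Ee^{t(\mathbb Eg-g)}+e^{t\mathbb Ef}\,\mathbb P(\Omega_0),$$
and only the last term remains to be bounded. Choose $\phi_0\in B^*$ with $\phi_0(b)=\|b\|$, and put $z_k=-t\phi_0(a_k)$. On $\Omega_0$, we have $\|b\|+\phi_0(A\xi)\le m$. Thus, by (2.1),
$$e^{t\mathbb Ef}\,\mathbb P(\Omega_0)\le e^{2tm}\,\mathbb E\big[e^{\langle z,\xi\rangle}\mathbf 1_{\Omega_0}\big].$$

Let $J=\{k:|z_k|\le t_0/2\}$. Its complement has at most $4t^2/t_0^2$ elements. So, for $C_0$ large,
$$m_J:=\mathbb E\Big\|\sum_{k\in J}\xi_ka_k\Big\|\ge m-\mathbb E\Big(\sum_{k\notin J}\xi_k^2\Big)^{1/2}\ge m-Ct\ge m/2.$$
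In particular, $r'\mu\le c_0m_J$. By (2.5), applied to the coordinates in $J$, the conditional probability of $\Omega_0$ given $(\xi_k)_{k\notin J}$ is at most $Ce^{-cm^2}$. The Cauchy–Schwarz inequality in the coordinates in $J$ gives
$$\mathbb E\big[e^{\langle z,\xi\rangle}\mathbf 1_{\Omega_0}\big]\le C\exp\Big(\sum_{k\notin J}\Lambda(z_k)+\frac12\sum_{k\in J}\Lambda(2z_k)-cm^2\Big).$$
The first sum is at most $\bar\Lambda(t)+C$, by (4.1) and $\Lambda\ge0$. The second is at most $Ct^2$, because $|2z_k|\le t_0<M$ on $J$. Altogether,
$$e^{t\mathbb Ef}\,\mathbb P(\Omega_0)\le C\exp\big(\bar\Lambda(t)+2tm+Ct^2-cm^2\big).$$
The constants here do not depend on $C_0$. For $C_0$ large enough, the right-hand side is at most $Ce^{\bar\Lambda(t)}$. $\square$

## 5. Proof of Theorem 4

Let $X_1=\sum_{n\ge1}u_nN_n$, where the $N_n$ are independent Poisson variables with means $\epsilon_n=e^{-nu_n}$. We choose the $u_n$ inductively, starting from $u_1=1$. The variable $U_n=\sum_{j<n}u_jN_j$ has all exponential moments. We can therefore take $u_n\ge2u_{n-1}$ so large that
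$$\mathbb P(U_n\ge u_n/n)\le e^{-2nu_n}=\epsilon_n^2.$$
Then $\sum_n\epsilon_ne^{tu_n}<\infty$ for every $t$, so $M=\infty$. Moreover, $\epsilon_{n+1}\le\epsilon_n^2$, and
$$1-e^{-\epsilon_n}\le\mathbb P(X_1\ge u_n)\le\mathbb P(X_1\ge u_n/n)\le\epsilon_n^2+\sum_{j\ge n}\epsilon_j.$$
Both probabilities are thus asymptotic to $\epsilon_n$.

For (i), take $d=\lceil1/\epsilon_n\rceil$. As $n\to\infty$,
$$\mathbb P(\|X\|_\infty<u_n/n)\to e^{-1},\qquad\mathbb P(\|X\|_\infty\ge u_n)\to1-e^{-1}.$$
No centering can then make $\|X\|_\infty$ tight. By Theorem 3, $\|X\|_2-\mathbb E\|X\|_2$ is tight, so the conclusion extends to $\|X\|_2+\theta\|X\|_\infty$.

For (ii), fix $d$ and take $x=u_n/2$. For large $n$, the numerator is at least $\mathbb P(\|X\|_\infty\ge u_n)\sim d\epsilon_n$, and the denominator is at most $\mathbb P(X_1\ge u_n/n)\sim\epsilon_n$. The supremum is therefore at least $d$, for every $d$. $\square$
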